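\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\g}{\mathbf{g}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\bg}{\bar g}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stability of the Schwarzschild singularity\\ in polarized axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Alexakis and Fournodavlos on polarized, axi-symmetric vacuum perturbations of the Schwarzschild data on $\{r=\e\}$: the development ends at a space-like curvature singularity, and at each point of it the metric has a Kasner-type expansion in a geodesic gauge. We evolve the data in a harmonic time function, in which the Einstein equations are a symmetric hyperbolic system with quadratic nonlinearity. Global existence follows from one energy estimate, which does not use the symmetry, and one ODE estimate, in which the axis is handled by dividing by $\sin\theta$. The geodesic gauge is constructed afterwards, by solving ODEs in the known space-time.
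\end{abstract}

\tableofcontents

\section{Introduction}

Every observer inside the Schwarzschild black hole reaches the space-like singularity $\{r=0\}$ in finite proper time. The Kerr family shows that an arbitrarily small rotation destroys this picture. Alexakis and Fournodavlos \cite{AF} proved that it survives all small perturbations which are axi-symmetric and \emph{polarized}, meaning that the rotational Killing field is hypersurface orthogonal. They also found the asymptotic form of the perturbed metrics.

We give a much shorter proof of their theorem. Apart from textbook geometry and calculus inequalities, it uses only the basic existence and uniqueness theory for symmetric hyperbolic systems and for the Einstein vacuum equations (EVE).

\subsection{The result.}

Here is a rough statement. The precise one is Theorem \ref{thm:main}.

\begin{theorem}[\cite{AF}]
Consider polarized, axi-symmetric vacuum data on $\mathbb R\times\mathbb S^2$ which are $\eta$-close, in a renormalized sense, to the Schwarzschild data on $\{r=\e\}$. If $\e$ and $\eta$ are small, the maximal future development ends at a space-like singularity $\{r=0\}$, where the Kretschmann scalar blows up like $r^{-6}$. There are coordinates, whose $r$-lines are time-like geodesics, in which to leading order
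\[
g\approx-\Big(\frac{2M}{r}-1\Big)^{-1}dr^2+2MA_1r^{2p_1}dT^2+A_2r^{2p_2}d\Theta^2+A_3r^{2p_3}\sin^2\Theta\,d\phi^2 .
\]
Here $A_i$ and $p_i$ are functions of $(T,\Theta)$, and $(p_1,p_2,p_3)$ is close to $(-\frac12,1,1)$.
\end{theorem}

The proof gives slightly more than is stated in \cite{AF}. The perturbation need not decay along the cylinder, and the remainders are $O(r^{3/4})$ instead of $O(r^{1/4})$.

\subsection{Earlier work on stable space-like singularities.}

The closest results concern Big Bang singularities. Rodnianski and Speck \cite{RS} observed that the top order energy may be allowed to blow up, provided the rate does not depend on the number of derivatives. Fournodavlos, Rodnianski and Speck \cite{FRS} combined this idea with a Fermi--Walker transported frame on a constant mean curvature foliation. They proved the stability of all sub-critical Kasner singularities, and of the vacuum Kasner singularities on $\mathbb T^3$ under polarized $U(1)$-symmetric perturbations. In the latter case the symmetry removes the structure coefficients with three distinct indices. We borrow all of these ideas. See also \cite{Urban} for the $2+1$ dimensional problem.

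Harmonic time functions are classical \cite{CBR}, and were used in polarized $U(1)$ symmetry in \cite{IM}. Symmetric hyperbolic frame systems were applied to Big Bang formation in \cite{BOZ,Dong,FG}. In particular Dong \cite{Dong} reproved the $U(1)$ result of \cite{FRS} with a $2+1$ system, and our use of the momentum constraint to symmetrize the equations is analogous to his. His time function is the length of the Killing field, which cannot serve when there is an axis. As in \cite{OPR}, we compare the solution with a velocity dominated model, and part of the smallness comes from starting close to the singularity. Complete asymptotics for the solutions of \cite{OPR}, when the Kasner exponents are distinct, were obtained in \cite{FGR}.

These works do not contain the theorem of \cite{AF}. The Schwarzschild exponents are neither sub-critical nor distinct, the Killing field vanishes on an axis, and the conclusion is stated in a geodesic gauge.

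\subsection{An outline of the argument.}

The proof in \cite{AF} uses, from the start, a geodesic gauge normalized at the singularity. Some unknowns must then be solved for forwards and others backwards. This leads to an iteration scheme in which the position of the initial hypersurface is itself unknown, and in which the loss of derivatives and the poles must be dealt with at the top order. We separate the existence problem from the choice of geodesics.

\emph{The gauge.} We use a time function with $\Box_g\tau=0$, equal to a constant on the initial hypersurface. The singularity lies at $\tau=\infty$, so it need not be located in advance. The unknowns are the rescaled second fundamental form $\kappa$ and a list $u$ of rescaled spatial quantities. Schematically, $\partial_\tau\kappa=u\,\partial u+u^2$ and $\partial_\tau u=u\,\partial\kappa+\kappa u$. We must show that $u$ decays and $\kappa$ converges, which is the velocity dominated behaviour found in \cite{AF}.

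\emph{The energy.} We work in a frame on $\mathbb R\times\mathbb S^2$ which is regular at the poles. The standard energy estimate shows that the solution grows at most like $e^{13\tau}$, whatever the order of the Sobolev norm. The axis plays no role here.

\emph{The axis.} The rescaled frame solves a linear ODE and decays. The symmetry expresses $\sin\theta$ times the connection linearly in terms of this frame and its first derivatives. Dividing by $\sin\theta$ costs one derivative, which we can afford. Thus each loss of four derivatives improves the growth rate of $\kappa$ by almost $1$, and after fourteen steps $\kappa$ is bounded. A descent of this type also appears in \cite{AF}.

\emph{The geodesics.} We then shoot geodesics back from the singularity. The distance to the singularity along them defines $r$. As in \cite{AF}, we choose $T$ so that $\partial_\Theta$ is the collapsing direction. A gauge without cross terms in $dr$, like ours, is sketched in \cite[Appendix B]{AF} as a consequence of the main theorem there.

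\section{The precise statement and the reduced equations.}

\subsection{The background and the initial data.}

Fix $M>0$ and let $\Sigma=\mathbb R_t\times\mathbb S^2_{\theta,\phi}$. The Schwarzschild metric
\[
g_{\rm S}=-\Big(\frac{2M}{r}-1\Big)^{-1}dr^2+\Big(\frac{2M}{r}-1\Big)dt^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)
\]
induces on $\{r=\e\}$ a second fundamental form with eigenvalues
\[
\K_1^{\rm S}=\frac M{\e^2}\Big(\frac{2M}{\e}-1\Big)^{-1/2},\qquad \K_2^{\rm S}=\K_3^{\rm S}=-\frac1\e\Big(\frac{2M}{\e}-1\Big)^{1/2}.
\]
We consider $C^s$ tensor fields $(\g,\K)$ on $\Sigma$ which solve the vacuum constraints. As in \cite[\S2.2]{AF}, they are independent of $\phi$ and diagonal in $(t,\theta,\phi)$. We write
\[
\g=\Big(\frac{2M}{\e}-1\Big)e^{2f_1}dt^2+\e^2e^{2f_2}d\theta^2+\e^2e^{2f_3}\sin^2\theta\,d\phi^2,
\]
and let $\K_1,\K_2,\K_3$ be the corresponding eigenvalues of $\K$. With $\|f\|_k=\sum_{i+j\le k}\sup|\partial_t^i\partial_\theta^jf|$, we assume
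\begin{equation}\label{hyp}
\|f_i\|_s\le\eta|\log\e|,\qquad\|\K_i-\K_i^{\rm S}\|_s\le\eta\,\e^{-3/2},\qquad i=1,2,3.
\end{equation}
All implicit constants in this paper depend only on $M$ and $s$.

\subsection{The theorem.}

Let $(p_1^{\rm S},p_2^{\rm S},p_3^{\rm S})=(-\frac12,1,1)$.

\begin{theorem}\label{thm:main}
Let $s\ge75$ and $\low=s-70$. There are $\e_0,\eta_0>0$ such that the following holds for all data satisfying \eqref{hyp} with $\e\le\e_0$ and $\eta\le\eta_0$. Each bound $O(\cdot)$ holds with up to $\low$ derivatives $\partial_T,\partial_\Theta,r\partial_r$.

\begin{enumerate}
\item[(i)] The maximal future globally hyperbolic development is covered by coordinates $T\in\mathbb R$, $(\Theta,\phi)\in\mathbb S^2$, $0<r\le r_*(T,\Theta)$, in which
\begin{equation}\label{form}
g=-\Big(\frac{2M}{r}-1\Big)^{-1}dr^2+g_{TT}\,dT^2+2g_{T\Theta}\,dT\,d\Theta+g_{\Theta\Theta}\,d\Theta^2+g_{\phi\phi}\,d\phi^2 .
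\end{equation}
The $r$-lines are time-like geodesics. The data are induced on $\{r=r_*\}$, where $\Theta=\theta$, $T=t+O(\e)$ and $r_*=\e(1+O(\eta+\e^{3/4}))$.

\item[(ii)] There are functions $p_i(T,\Theta)$ and $A_i(T,\Theta)>0$ such that
\begin{align*}
g_{TT}&=A_1r^{2p_1}\big(2M+O(r^{3/4})\big),& g_{\Theta\Theta}&=A_2r^{2p_2}\big(1+O(r^{3/4})\big),\\
g_{\phi\phi}&=A_3r^{2p_3}\big(1+O(r^{3/4})\big)\sin^2\Theta,& g_{T\Theta}&=O(r^{5/4}).
\end{align*}

\item[(iii)] The Kasner relations $\sum p_i=\frac32$ and $\sum p_i^2=\frac94$ hold, so that $p_3$ determines $p_1<p_2$. Moreover
\begin{gather}
p_i=\frac{3\K_i}{2\tr\K}+O(\e^{3/4})=p_i^{\rm S}+O(\eta+\e^{3/4}),\label{exponents}\\
\tfrac12\log A_i=f_i+(p_i-p_i^{\rm S})|\log\e|+O(\eta+\e^{3/4}).\label{coefficients}
\end{gather}

\item[(iv)] The Kretschmann scalar is
\begin{equation}\label{kretschmann}
R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}=\frac{32M^2}{r^6}\Big(\sum_ip_i^2\big(\tfrac32-p_i\big)^2+O(r^{3/4})\Big).
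\end{equation}
Every future inextendible causal curve has finite length and tends to a point of $\{r=0\}$. The singularity is space-like: curves with different endpoints have disjoint causal pasts near $\{r=0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 1.1 and \S2.3]{AF}}]
In \cite[\S2.3]{AF} the $p_i$ are called $\delta,\beta,\alpha$ and the $A_i$ are called $C,B,A$. Data of order $s'>163$ are there assumed to satisfy the bounds \eqref{hyp} for at least $s'-2$ derivatives in $L^2(\sin\theta\,d\theta\,dt)$. By the inequalities of Hardy and Sobolev, three derivatives in that space control the supremum. So those data satisfy \eqref{hyp} with $s=s'-5$ and a fixed multiple of $\eta$. We obtain the expansions with $s'-75$ derivatives, while fewer than $s'-85$ are asserted in \cite{AF}. Any further Sobolev regularity of the data propagates to the development, by the usual local theory.
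\end{remark}

\begin{remark}[The size of the coefficients]
The bounds $|p_i-p_i^{\rm S}|\le\frac18$ of \cite{AF} follow from \eqref{exponents}. The bounds $|A_i-1|\le\frac18$, and their analogues for derivatives, follow from \eqref{coefficients} once $\eta|\log\e|$ is also small. This is how we read the smallness of $\e,\eta$ in that one assertion of \cite{AF}. No other assertion needs it.

Formula \eqref{coefficients} tells exactly when $A_i$ is close to $1$, and some restriction is necessary. For instance, for fixed $\eta$ and small $\e$, the Schwarzschild data of mass $\e^{3\eta}M$ at radius $\e^{1+\eta}$ satisfy \eqref{hyp} after rescaling $t$, and they have $A_2=A_3=\e^{2\eta}$.\footnote{We sketch a compactly supported example, which is not used below. Let $f_2=-f_3$ be $\eta|\log\e|$ times a small bump function supported away from the poles. Put $\K_2=\K_3=\K_2^{\rm S}$ and $\K_1=\K_2^{\rm S}+e^{-f_1}(\K_1^{\rm S}-\K_2^{\rm S})$. The momentum constraint then holds for every $f_1$. With $y=e^{f_1}$ and $h=2M/\e-1$, the Hamiltonian constraint on each sphere reads $(3h-\Delta_q)(y-1)=1-\frac12R_q\,y+\e^2(\partial_tf_2)^2/(hy)$, where $q=e^{2f_2}d\theta^2+e^{2f_3}\sin^2\theta\,d\phi^2$. Since $h\sim\e^{-1}$, iteration gives a solution $f_1=O(\e^{3/4})$. Then $\frac12\log A_2=f_2+O(\eta+\e^{1/2})$.}
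\end{remark}

\subsection{The harmonic time gauge: Reduction of the EVE to a quadratic system.}

Let $\omega=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$. The vector fields
\[
X_i=\omega_i\partial_t+\operatorname{grad}_{\mathbb S^2}\omega_i,\qquad i=1,2,3,
\]
form a smooth orthonormal frame for the cylinder metric $dt^2+g_{\mathbb S^2}$, and $X_i\omega_j=\delta_{ij}-\omega_i\omega_j$. We use them to define the norms $C^k$ on $\Sigma$. Repeated frame indices are summed.

Let $g=-N^2d\tau^2+\bg$ be a vacuum metric with $\Box_g\tau=0$. Let $K$ and $\nabla$ be the second fundamental form and the connection of the slices, and put
\[
\kappa=-NK=-\tfrac12\partial_\tau\bg,\qquad\lambda=\tr\kappa,\qquad L=\lambda\,\mathrm{Id}-\kappa .
\]
The gauge condition says that $N^{-1}\sqrt{\det\bg}$ does not depend on $\tau$, that is,
\begin{equation}\label{lapse}
\partial_\tau\log N=-\lambda .
\end{equation}
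We transport a $\bg$-orthonormal frame by $\partial_\tau e_i=\kappa_{ij}e_j$, which keeps it orthonormal. Set $a_j=Ne_j\log N$. Our unknown is $U=(E,\kappa,\Gamma,b)$, where
\begin{equation}\label{unknowns}
E_i=Ne_i=E_{ij}X_j,\qquad\kappa_{ij}=\kappa(e_i,e_j),\qquad\Gamma_{ijk}=\bg(\nabla_{E_i}e_j,e_k),\qquad b_j=a_j+\Gamma_{iji}.
\end{equation}
Thus $\kappa_{ij}=\kappa_{ji}$ and $\Gamma_{ijk}=-\Gamma_{ikj}$. We write $u=(E,\Gamma,b)$ and
\[
D_k\kappa_{ij}=(\nabla_{E_k}\kappa)_{ij}=E_k\kappa_{ij}-\Gamma_{kil}\kappa_{lj}-\Gamma_{kjl}\kappa_{il}.
\]

\begin{lemma}\label{lem:system}
These quantities satisfy
\begin{subequations}\label{system}
\begin{align}
\partial_\tau E_i&=-L_{ij}E_j,\label{eqE}\\
\partial_\tau\kappa_{ij}&=E_k\Gamma_{(ij)k}-E_{(i}b_{j)}+Q_{ij}(\Gamma,b),\label{eqkappa}\\
\partial_\tau\Gamma_{ijk}&=D_k\kappa_{ij}-D_j\kappa_{ik}-L_{il}\Gamma_{ljk},\label{eqGamma}\\
\partial_\tau b_j&=-D_i\kappa_{ij}-3L_{jl}(b_l-\Gamma_{ili})-L_{il}\Gamma_{lji}.\label{eqb}
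\end{align}
\end{subequations}
Here parentheses denote symmetrization, and $Q_{ij}=Q_{ji}$ is a universal quadratic expression formed by contracting indices.
\end{lemma}

\begin{proof}
Equation \eqref{eqE} follows from \eqref{lapse}. The EVE give
\[
\partial_\tau K^i{}_j=\nabla^i\nabla_jN-N\big(\mathrm{Ric}(\bg)^i{}_j+\tr K\,K^i{}_j\big).
\]
When we pass to $\kappa=-NK$, the last term cancels by \eqref{lapse}. The transport of the frame contributes the commutator $[\kappa,\kappa]=0$. So $\partial_\tau\kappa_{ij}=N^2\mathrm{Ric}(\bg)_{ij}-N\nabla_i\nabla_jN$. Now
\begin{equation}\label{ricci}
N^2\mathrm{Ric}(\bg)_{ij}=E_k\Gamma_{ijk}-E_i\Gamma_{kjk}+\Gamma*\Gamma+a*\Gamma,\qquad N\nabla_i\nabla_jN=E_ia_j-\Gamma_{ijk}a_k,
\end{equation}
where $*$ denotes contractions. Symmetrizing gives \eqref{eqkappa}.

Next we differentiate $\bg(\nabla_{E_i}e_j,e_k)$. The variation of $\nabla$ contributes $D_k\kappa_{ij}-D_j\kappa_{ik}-D_i\kappa_{jk}$. The variations of $\bg$, $e_j$ and $e_k$ together contribute $D_i\kappa_{jk}$, and that of $E_i$ contributes $-L_{il}\Gamma_{ljk}$. This is \eqref{eqGamma}.

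Finally, $\partial_\tau a_j=-L_{jl}a_l-E_j\lambda$. Adding the trace of \eqref{eqGamma}, we find
\[
\partial_\tau b_j=D_i\kappa_{ij}-2E_j\lambda-L_{jl}a_l-L_{il}\Gamma_{lji}.
\]
The momentum constraint reads $E_j\lambda=D_i\kappa_{ij}+L_{jl}a_l$, and \eqref{eqb} follows.
\end{proof}

The system \eqref{system} is symmetric hyperbolic for the norm
\[
|U|^2=|E|^2+|\kappa|^2+\tfrac12|\Gamma|^2+|b|^2 .
\]
Indeed, its principal part is $\mathcal A^kE_kU$ with constant matrices $\mathcal A^k$, and
\[
\langle\mathcal A^kU,U'\rangle=\kappa'_{ij}\Gamma_{ijk}+\kappa_{ij}\Gamma'_{ijk}-\kappa'_{kj}b_j-\kappa_{kj}b'_j
\]
is symmetric in $U,U'$. Every term on the right of \eqref{system} contains a factor of $u$, and every term in \eqref{eqkappa} contains two. In particular
\[
\mathring U:\qquad u=0,\qquad\mathring\kappa=\mathrm{Id}-\tfrac32\,\omega\otimes\omega
\]
is a stationary solution. The eigenvalues of $\mathring\kappa$ are the $p_i^{\rm S}$, and those of $\mathring L$ are $2,\frac12,\frac12$.

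\subsection{The theorem for the reduced system.}\label{sec:reduced}

We place the data at
\[
\tau_0=|\log\e|,\qquad\text{with}\qquad N=N_0:=\e^{3/2}(2M)^{-1/2},\qquad e_i=(\mathsf g^{-1/2})_{ij}X_j,
\]
where $\mathsf g$ is the matrix $\g(X_i,X_j)$. This determines $U(\tau_0)$ by \eqref{unknowns}. In Schwarzschild these choices give $r\approx e^{-\tau}$.

Let $H^n_{\rm ul}$ be the space of functions whose $H^n$ norms on the sets $[t_0,t_0+1]\times\mathbb S^2$ are bounded uniformly in $t_0$. We use the following standard theorem \cite{Kato}. For data in $H^n_{\rm ul}$, $n\ge4$, a symmetric hyperbolic system such as \eqref{system} has a unique solution on a maximal interval $[\tau_0,\tau_*)$ which is continuous in $H^n_{\rm loc}$ and bounded in $H^n_{\rm ul}$ on compact subintervals. If $\tau_*<\infty$, the $H^n_{\rm ul}$ norm is unbounded.

We take $n=s-2$. The solution $U$ defines $N$ by \eqref{lapse}, then $e_i=E_i/N$, and so a metric $g$. We check in the Appendix that $g$ solves the EVE and that \eqref{unknowns} holds at all times.

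We write $f=\cO_k(h(\tau))$ if all space-time derivatives of $f$ of order at most $k$ are bounded by a constant times $h(\tau)$. We fix
\[
\sigma=0.49,\qquad m=s-64 .
\]

\begin{theorem}\label{thm:reduced}
If $\e$ and $\eta$ are small, then $\tau_*=\infty$, $|\kappa-\mathring\kappa|\le10^{-3}$, and
\[
\kappa=\cO_m(1),\qquad u=\cO_m(e^{-\sigma\tau}),\qquad\partial_\tau\kappa=\cO_m(e^{-2\sigma\tau}).
\]
\end{theorem}

We prove this in Sections \ref{sec:axis} and \ref{sec:estimates}, and deduce Theorem \ref{thm:main} in Section \ref{sec:geodesic}. We always assume $\eta\le10^{-3}$.

\section{The symmetry and the axis.}\label{sec:axis}

\subsection{The connection in terms of the frame.}

The group $O(3)$ acts on $\mathbb S^2$ and on the indices of $U$, and the combined action preserves \eqref{system}. The data are invariant under the rotations about the axis and under the reflections in planes containing it. By uniqueness, so is the solution.

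Let $R(\theta,\phi)$ be the orthogonal matrix with columns $\omega$, $\partial_\theta\omega$, $\partial_\phi\omega/\sin\theta$. A hat means that every index has been contracted with $R$. For example, $\hat X_j=R_{ij}X_i$ equals $\partial_t$, $\partial_\theta$, $\partial_\phi/\sin\theta$ for $j=1,2,3$. The invariance says that the components of $\hat U$ do not depend on $\phi$, and vanish when the index $3$ occurs an odd number of times. Consequently the components of $U$ are trigonometric polynomials in $\phi$ of degree at most $3$, the matrix $\hat\kappa$ is block diagonal, and
\[
\hat E_I=\hat E_{I1}\partial_t+\hat E_{I2}\partial_\theta,\qquad\hat E_3=\frac{F}{\sin\theta}\,\partial_\phi,\qquad F:=\hat E_{33}.
\]
Capital indices take the values $1,2$. Let $G=\det(\hat E_{IJ})$ and $\chi=(\log N,\log G,\log F)$. By \eqref{lapse} and \eqref{eqE},
\begin{equation}\label{eqchi}
\partial_\tau\chi=-(\lambda,\ \hat L_{11}+\hat L_{22},\ \hat L_{33}).
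\end{equation}

The general formula for $\Gamma$ involves the inverse of the matrix $E$, which is very large. The next lemma shows that in our symmetry class the inverse is not needed.

\begin{lemma}\label{lem:polarized}
Each component of $u\sin\theta$ is a linear combination of the components of
\[
\hat E,\qquad\partial\hat E,\qquad\hat E\otimes\partial\chi,\qquad\text{where }\partial=(\partial_t,\partial_\theta),
\]
with coefficients that are fixed trigonometric polynomials in $\theta$ and $\phi$.
\end{lemma}

\begin{proof}
Let $d_I=\partial_t\hat E_{I1}+\partial_\theta\hat E_{I2}-\hat E_I\log G$. This is the divergence of $\hat E_I$ for the area form $G^{-1}dt\wedge d\theta$, which equals $1$ on $(\hat E_1,\hat E_2)$. Hence
\begin{equation}\label{commutators}
[\hat E_1,\hat E_2]=d_2\hat E_1-d_1\hat E_2,\qquad[\hat E_I,\hat E_3]=\big(\hat E_I\log F-\hat E_{I2}\cot\theta\big)\hat E_3 .
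\end{equation}
Write $[E_i,E_j]=c_{ijk}E_k$. Since $E_i=R_{ij}\hat E_j$, the $c_{ijk}$ are combinations of the coefficients in \eqref{commutators} and of the functions $\hat E_l(R_{ij})$, with coefficients polynomial in $R$. So $c_{ijk}\sin\theta$ has the stated form, and so do $a$ and $E$. By the Koszul formula, $\Gamma$ and $b$ are linear combinations of $c$ and $a$ with constant coefficients.
\end{proof}

\subsection{Division by \texorpdfstring{$\sin\theta$}{sin(theta)}.}

Clearly $\|f\|_k\lesssim\|f\|_{C^k}$. We need a converse.

\begin{lemma}\label{lem:axis}
If $f\in C^{k+1}(\Sigma)$ is a trigonometric polynomial in $\phi$ of degree at most $3$, then
\[
\|f\|_{C^k}\lesssim\|f\|_k\lesssim\|f\sin\theta\|_{k+1}.
\]
\end{lemma}

\begin{proof}
It suffices to work near the pole $\theta=0$. The second inequality follows from the formula
\begin{equation}\label{hadamard}
\theta^{-1}h(\theta)=\int_0^1h'(\varsigma\theta)\,d\varsigma,\qquad\text{valid when }h(0)=0 .
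\end{equation}
For the first, use the smooth coordinates $y=\theta(\cos\phi,\sin\phi)$. Since $\partial_t$ preserves the form of $f$, it is enough to show at fixed $t$ that $|\partial_y^\alpha f|\lesssim\sup|\partial_\theta^lf|$, where $l=|\alpha|$. Subtract from $f$ its Taylor polynomial in $y$ of degree $l-1$. On each ray this is the Taylor polynomial in $\theta$. So the subtraction changes neither side of the inequality, and it preserves the form of $f$. Afterwards $|\partial_\theta^jf|\le\theta^{l-j}\sup|\partial_\theta^lf|$ for $j\le l$. Now $\partial_y^\alpha$ is a sum of the operators $\theta^{j-l}\partial_\theta^j\partial_\phi^i$, $i+j\le l$, with bounded coefficients, and $\partial_\phi$ is bounded on trigonometric polynomials of degree at most $3$.
\end{proof}

At $\tau_0$ we have $\hat\kappa=-N_0\operatorname{diag}(\K_1,\K_2,\K_3)$ and $\hat E=N_0\operatorname{diag}(\g_{tt},\g_{\theta\theta},\g_{\phi\phi}/\sin^2\theta)^{-1/2}$. So \eqref{hyp} gives
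\begin{equation}\label{initial1}
\|\hat E(\tau_0)\|_s\lesssim e^{-0.495\tau_0},\qquad\|\chi(\tau_0)\|_s\lesssim\tau_0,\qquad\|N_0\K_i+p_i^{\rm S}\|_s\lesssim\eta+\e .
\end{equation}
The two lemmas then yield
\begin{equation}\label{initial2}
\|U(\tau_0)-\mathring U\|_{C^{s-2}}\lesssim\eta+\e^\sigma .
\end{equation}
In particular $U(\tau_0)\in H^{s-2}_{\rm ul}$, as was required in \S\ref{sec:reduced}.

\section{The estimates: Proof of Theorem \ref{thm:reduced}.}\label{sec:estimates}

Let $W=U-\mathring U$. Our only bootstrap assumption is
\begin{equation}\label{boot}
\|W(\tau)\|_{C^1}\le c\qquad\text{for }\tau\in[\tau_0,\tau_1],
\end{equation}
where $\tau_1<\tau_*$, and $c=c(s)\le10^{-3}$ is chosen in the next lemma. No constant below depends on $\tau_1$.

\subsection{The top order energy estimate.}

\begin{lemma}\label{lem:energy}
If $c$ is small, then \eqref{boot} implies $\|W(\tau)\|_{H^{s-2}_{\rm ul}}\lesssim e^{13\tau}$ on $[\tau_0,\tau_1]$.
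\end{lemma}

\begin{proof}
The system has the form
\[
\partial_\tau W=\mathcal A^kE_kW+\mathcal BW+\mathcal Q(W,W).
\]
Here $\mathcal Q$ is bilinear with constant coefficients. The term $\mathcal BW$ consists of the right sides of \eqref{eqE}, \eqref{eqGamma} and \eqref{eqb}, with $\kappa$ replaced by $\mathring\kappa$. So $\mathcal B$ is a fixed smooth matrix function of $\omega$.

Any bound on $\mathcal B$ would do, but we compute one in order to count derivatives. We have $|D\mathring\kappa|\le\frac3{\sqrt2}|E|+\frac32|\Gamma|\le3|W|$ and $0\le\mathring L\le2$. Also, $\sum_j(\Gamma_{iji})^2\le|\Gamma|^2$ holds for any tensor on $\mathbb R^3$ which is antisymmetric in its last two indices. Dropping the negative terms, we get
\[
\langle\mathcal BW,W\rangle\le\big(|\Gamma|+\sqrt3|b|\big)|D\mathring\kappa|+8|b||\Gamma|\le\big(3\sqrt5+4\sqrt2\big)|W|^2\le\tfrac{25}2|W|^2 .
\]

Fix $t_0$ and let $\rho=1/\cosh(t-t_0)$. With $X^\alpha$ ranging over the products of the $X_i$, put
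\[
\mathcal E_n=\sum_{|\alpha|\le n}\int_\Sigma|X^\alpha W|^2\rho\,\sin\theta\,dt\,d\theta\,d\phi .
\]
Since $|X_i\rho|\le\rho$, the usual product, commutator and interpolation inequalities hold with this weight, uniformly in $t_0$. Let $n=s-2$ and apply $X^\alpha$ to the system. Since $E$ is a component of $W$,
\[
\big\|[X^\alpha,E_k]W\big\|_{L^2(\rho)}+\big\|X^\alpha\mathcal Q(W,W)\big\|_{L^2(\rho)}\lesssim\|W\|_{C^1}\mathcal E_n^{1/2},\qquad\big\|[X^\alpha,\mathcal B]W\big\|_{L^2(\rho)}\lesssim\mathcal E_{n-1}^{1/2}.
\]
We integrate the principal term by parts, mollifying as usual at the top order, and obtain
\[
\frac{d}{d\tau}\mathcal E_n\le(25+Cc)\,\mathcal E_n+C\,\mathcal E_n^{1/2}\mathcal E_{n-1}^{1/2}.
\]
For every $\delta>0$ we have $\mathcal E_{n-1}\le\delta\mathcal E_n+C_\delta\mathcal E_0$, and $\mathcal E_0\lesssim1$ by \eqref{boot}. Choosing $c$ and $\delta$ small gives $\frac d{d\tau}\mathcal E_n\le26\,\mathcal E_n+C$. By \eqref{initial2}, $\mathcal E_n\lesssim e^{26\tau}$ uniformly in $t_0$.
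\end{proof}

\subsection{The descent.}

\begin{lemma}\label{lem:descent}
Assume \eqref{boot}, and assume $\|\kappa\|_{C^n}\lesssim e^{\nu\tau}$ on $[\tau_0,\tau_1]$, where $4\le n\le s-4$ and $\nu\ge0$. Then
\[
\|u\|_{C^{n-2}}\lesssim e^{(\nu-\sigma)\tau},\qquad\|\partial_\tau\kappa\|_{C^{n-4}}\lesssim e^{(\nu-2\sigma)\tau}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=e^{\nu\tau/n}$. Since $\kappa$ is bounded, interpolation gives $\|\hat\kappa\|_j\lesssim\Lambda^j$ for $j\le n$. By \eqref{eqchi} and \eqref{initial1}, $\|\chi\|_j\lesssim\tau\Lambda^j$.

By \eqref{boot}, the symmetric matrix $\hat L$ is at least $0.495$. We differentiate $\partial_\tau\hat E=-\hat L\hat E$ up to $j$ times and integrate, using \eqref{initial1}:
\[
e^{0.495\tau}\|\hat E(\tau)\|_j\lesssim1+\sum_{i<j}\int_{\tau_0}^\tau\Lambda(\tau')^{j-i}\,e^{0.495\tau'}\|\hat E(\tau')\|_i\,d\tau' .
\]
By induction, $\|\hat E\|_j\lesssim\tau^j\Lambda^je^{-0.495\tau}$ for $j\le n$. Lemmas \ref{lem:polarized} and \ref{lem:axis} now give
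\[
\|u\|_{C^j}\lesssim\|u\sin\theta\|_{j+1}\lesssim\Lambda^{j+2}e^{-\sigma\tau},\qquad j\le n-2 .
\]
The case $j=n-2$ is the first claim. By Lemma \ref{lem:axis} we also have $\|E\|_{C^j}\lesssim\Lambda^je^{-\sigma\tau}$ in this range. So \eqref{eqkappa} yields
\[
\|\partial_\tau\kappa\|_{C^{n-4}}\lesssim\sum_{i+j\le n-4}\big(\|E\|_{C^i}\|u\|_{C^{j+1}}+\|u\|_{C^i}\|u\|_{C^j}\big)\lesssim\Lambda^ne^{-2\sigma\tau}.\qedhere
\]
\end{proof}

\subsection{Closing the bootstrap.}

Lemma \ref{lem:energy} and Sobolev embedding give $\|\kappa\|_{C^{s-4}}\lesssim e^{13\tau}$. We apply Lemma \ref{lem:descent} and integrate $\partial_\tau\kappa$ from $\tau_0$, using \eqref{initial2}. As long as $\nu\ne2\sigma=0.98$, this replaces $(n,\nu)$ by $(n-4,\max\{\nu-0.98,0\})$. Thirteen steps bring $\nu$ from $13$ to $0.26$, and the fourteenth gives $\|\kappa\|_{C^{s-60}}\lesssim1$. One more application of the lemma gives
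\begin{equation}\label{decay}
\|u\|_{C^{s-62}}\lesssim e^{-\sigma\tau},\qquad\|\partial_\tau\kappa\|_{C^{s-64}}\lesssim e^{-2\sigma\tau}.
\end{equation}
Together with \eqref{initial2}, this shows $\|W\|_{C^1}\lesssim\eta+\e^\sigma$. For small $\e$ and $\eta$, we thus recover \eqref{boot} with $c/2$ in place of $c$. The norm $\|W\|_{C^1}$ is continuous in $\tau$, because $\partial_\tau W$ is bounded in $C^1$ on compact intervals. Hence \eqref{boot} holds on all of $[\tau_0,\tau_*)$, and Lemma \ref{lem:energy} forces $\tau_*=\infty$.

Time derivatives are converted into spatial ones by \eqref{system}. Each term there contains a factor of $u$, so induction gives $\kappa=\cO_{s-62}(1)$ and $u=\cO_{s-62}(e^{-\sigma\tau})$. Then \eqref{eqkappa} gives the bound on $\partial_\tau\kappa$. \qed

\section{The geodesic coordinates: Proof of Theorem \ref{thm:main}.}\label{sec:geodesic}

\subsection{A Fuchsian lemma.}

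We use the following standard fact, in the spirit of Levinson's theorem \cite{Lev}.

\begin{lemma}\label{lem:ode}
Let $0<\mu<1$. For $\tau\ge\tau_0$ and a parameter $y\in\mathbb R^2$, consider the system
\[
\partial_\tau z=\ell(y)z+\mathcal N(\tau,y,z),\qquad|z|\le1,
\]
where $\ell=\cO_k(1)$ is a diagonal matrix and $\mathcal N=\cO_{k+1}(e^{-\mu\tau})$ in all its variables. Let $\e=e^{-\tau_0}$ be small.
\begin{enumerate}
\item[(a)] If $\ell\ge0$, exactly one solution on $[\tau_0,\infty)$ tends to $0$.
\item[(b)] If $\ell\le-1$, the solution with given data $z(\tau_0)=\cO_k(\e^\mu)$ exists on $[\tau_0,\infty)$.
\end{enumerate}
In both cases $z=\cO_k(e^{-\mu\tau})$.
\end{lemma}

\begin{proof}
The two problems are equivalent, respectively, to
\[
z=-\int_\tau^\infty e^{(\tau-\tau')\ell}\mathcal N\,d\tau',\qquad z=e^{(\tau-\tau_0)\ell}z(\tau_0)+\int_{\tau_0}^\tau e^{(\tau-\tau')\ell}\mathcal N\,d\tau' .
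\]
With $\varsigma=|\tau-\tau'|$, the $C^k_y$ norm of the kernel is $\lesssim(1+\varsigma)^k$ in case (a) and $\lesssim(1+\varsigma)^ke^{-\varsigma}$ in case (b). On the ball $\sup_\tau\|z\|_{C^k_y}\le1$, the right sides at time $\tau$ therefore have $C^k_y$ norm and Lipschitz constant $\lesssim e^{-\mu\tau}\le\e^\mu$. So they are contractions. The same argument at fixed $y$ gives uniqueness. The $\tau$-derivatives are bounded using the equation.
\end{proof}

\subsection{The geodesics from the singularity.}

Consider the surface $\Pi=\{\omega_2=0\}\subset\Sigma$, made of two opposite meridians. We parametrize it by $x=(t,\theta)\in\mathbb R^2$, with $\omega=(\sin\theta,0,\cos\theta)$. The hypersurface $[\tau_0,\infty)\times\Pi$ is the fixed set of a reflection isometry, so it is totally geodesic. The maps $\theta\mapsto-\theta$ and $\theta\mapsto2\pi-\theta$ are isometries of it. The matrix $R(\theta,0)$ is smooth for all real $\theta$, so the hatted quantities are regular on $\Pi$ and obey the bounds of Theorem \ref{thm:reduced}.

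We now work on this hypersurface and drop the hats. The full metric is its induced metric, restricted to $0\le\theta\le\pi$, plus $(N/F)^2\sin^2\theta\,d\phi^2$. By \eqref{eqchi} and $|\lambda-\frac32|\le0.002$,
\begin{equation}\label{Nbounds}
\chi=\cO_m(\tau),\qquad N=\cO_m(e^{-1.49\tau}),\qquad N^{-1}=\cO_m(e^{1.51\tau}).
\end{equation}

Time-like geodesics, parametrized by $\tau$, are the trajectories $(x(\tau),\xi(\tau))$ of the Hamiltonian
\[
H(\tau,x,\xi)=N\Upsilon,\qquad\Upsilon=\sqrt{1+|w|^2},\qquad w_I=N^{-1}E_{IJ}\xi_J .
\]
Their future unit tangent $\mathbf n$ has dual form $\mathbf n^\flat=-H\,d\tau+\xi\cdot dx$, and $\mathbf n$ is parallel to
\[
V=\partial_\tau+v_IE_I,\qquad v=w/\Upsilon .
\]
Given $y\in\mathbb R^2$, we substitute $x=y+z'$ and $\xi=e^{-1.48\tau}z''$. With $\tilde H=e^{1.48\tau}H$, Hamilton's equations become
\[
\partial_\tau z'=\partial_{z''}\tilde H,\qquad\partial_\tau z''=1.48\,z''-\partial_{z'}\tilde H .
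\]
For $|z|\le1$, \eqref{Nbounds} gives $w=\cO_m(e^{-0.46\tau})$ and $\tilde H=\cO_m(e^{-0.01\tau})$. Lemma \ref{lem:ode}(a) thus provides one geodesic for each endpoint $y$. Along these geodesics
\[
w,v=\cO_{m-2}(e^{-0.46\tau}),\qquad\partial_\tau x,\ x-y=\cO_{m-2}(e^{-0.95\tau}),
\]
where the second bound comes from $\partial_\tau x^J=v_IE_{IJ}$. For each $\tau$ the map $y\mapsto x$ is $C^1$-close to the identity, so it is a diffeomorphism of $\mathbb R^2$. Hence the geodesics form a foliation, and $\cO_k$ has the same meaning in the coordinates $(\tau,x)$ and $(\tau,y)$ for $k\le m-2$. By uniqueness the foliation is invariant under the two reflections. So $V$ is tangent to $\{\theta=0\}$ and $\{\theta=\pi\}$.

The proper time that remains until the singularity is
\[
\ft(\tau,y)=\int_\tau^\infty\big(H-\xi\cdot\partial_\tau x\big)\,d\tau'=\int_\tau^\infty\frac N\Upsilon\,d\tau' .
\]
By Hamilton's equations, $\partial_y(H-\xi\cdot\partial_\tau x)=-\partial_\tau(\xi\cdot\partial_yx)$. Since $\xi\to0$, we get $\partial_y\ft=\xi\cdot\partial_yx$. Together with $\partial_\tau\ft=-H+\xi\cdot\partial_\tau x$, this says that $d\ft=\mathbf n^\flat$. Therefore
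\begin{equation}\label{gauss}
g=-d\ft^2+\tilde g,\qquad\tilde g=g+\mathbf n^\flat\otimes\mathbf n^\flat,\qquad\tilde g(V,\cdot)=0 .
\end{equation}
We define $r$ by
\begin{equation}\label{defr}
\ft=\int_0^r\Big(\frac{2M}{\varsigma}-1\Big)^{-1/2}d\varsigma=\frac{2r^{3/2}}{3\sqrt{2M}}\big(1+O(r)\big),
\end{equation}
where the last factor is analytic in $r$. Along each geodesic, $r$ decreases from its initial value $r_*$ to $0$. By \eqref{gauss}, $g$ has the form \eqref{form} for any coordinates $(T,\Theta)$ that label the geodesics.

\subsection{The collapsing direction and the coordinate \texorpdfstring{$T$}{T}.}

From now on $\mu=0.9$. Since $V\kappa=\cO_{m-2}(e^{-\mu\tau})$, the matrix $\kappa$ converges at this rate along each geodesic. Its limit is block diagonal and differs from $\kappa(\tau_0)=-N_0\operatorname{diag}(\K_i)$ by $\cO_{m-2}(\e^\mu)$. The first two diagonal entries differ by about $\frac32$. So the limit is diagonalized by rotating $e_1,e_2$ through an angle $\cO_{m-2}(\e^\mu)$ which is constant along the geodesics. Its eigenvalues are
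\begin{equation}\label{eigenvalues}
\kappa_i=-N_0\K_i+\cO_{m-2}(\e^\mu)=p_i^{\rm S}+\cO_{m-2}(\eta+\e^\mu).
\end{equation}

The coordinate fields of any labelling of the geodesics, taken at fixed $\tau$, are tangent to the slices and commute with $V$. We have
\[
[V,E_I]=-L_{IJ}E_J+v_J[E_J,E_I]-(E_Iv_J)E_J,\qquad V\log N=-\lambda+v_JE_J\log N .
\]
With \eqref{commutators}, this gives $[V,e_I]=(\kappa_{IJ}+\cO_{m-3}(e^{-\mu\tau}))e_J$. Let $Y$ be a field tangent to the slices, and let $Y^1,Y^2$ be its components in the rotated frame. Then $[V,Y]=0$ is equivalent to
\begin{equation}\label{jacobi}
V\begin{pmatrix}Y^1\\Y^2\end{pmatrix}=\left[-\begin{pmatrix}\kappa_1&0\\0&\kappa_2\end{pmatrix}+\cO_{m-3}(e^{-\mu\tau})\right]\begin{pmatrix}Y^1\\Y^2\end{pmatrix}.
\end{equation}
The slopes $Y^1/Y^2$ and $Y^2/Y^1$ solve Riccati equations of the type in Lemma \ref{lem:ode}, with $k=m-4$. For the first slope $\ell=\kappa_2-\kappa_1\ge1$, and for the second $\ell=\kappa_1-\kappa_2\le-1$.

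By part (a) of the lemma, each geodesic carries a line of solutions of \eqref{jacobi} with $Y^1/Y^2=\cO_{m-4}(e^{-\mu\tau})$. This is the collapsing direction. At $\tau_0$ it is spanned by $\partial_\theta+q\,\partial_t$, where
\[
q=(\g_{\theta\theta}/\g_{tt})^{1/2}\,\cO_{m-4}(\e^\mu)=\cO_{m-4}(\e^2).
\]
On the initial strip $0\le\theta\le\pi$ we define
\[
\Theta=\theta,\qquad(\partial_\theta+q\,\partial_t)T=0,\qquad T(t,0)=t .
\]
Then $T=t+\cO_{m-4}(\e^2)$, so $(T,\Theta)$ are global coordinates on the strip. We extend them by $VT=V\Theta=0$. Below, $\cO$ means $\cO_{m-5}$ in the coordinates $(\tau,T,\Theta)$.

By construction $\partial_\Theta$ spans the collapsing direction. At $\tau_0$ we have $\partial_T=(\partial_tT)^{-1}\partial_t$, whose slope $Y^2/Y^1$ is $\cO(\e^\mu)$. So part (b) of the lemma applies to $\partial_T$. In the rotated frame we may therefore write
\[
\partial_T=l_1\big(1,\ \cO(e^{-\mu\tau})\big),\qquad\partial_\Theta=l_2\big(\cO(e^{-\mu\tau}),\ 1\big).
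\]
On vectors tangent to the slices, $\tilde g(Y,Z)=Y\cdot Z+(w\cdot Y)(w\cdot Z)$. Putting $l_3=(N/F)\sin\theta/\sin\Theta$, we find that the components in \eqref{form} are
\begin{equation}\label{components}
\begin{aligned}
g_{TT}&=l_1^2\big(1+\cO(e^{-\mu\tau})\big),&\qquad g_{\Theta\Theta}&=l_2^2\big(1+\cO(e^{-\mu\tau})\big),\\
g_{T\Theta}&=l_1l_2\,\cO(e^{-\mu\tau}),& g_{\phi\phi}&=l_3^2\sin^2\Theta .
\end{aligned}
\end{equation}

\subsection{The expansions.}

Let $\lambda_\infty=\kappa_1+\kappa_2+\kappa_3$ and $p_i=3\kappa_i/(2\lambda_\infty)$. Then $\sum p_i=\frac32$, and \eqref{eigenvalues} gives \eqref{exponents}. The Hamiltonian constraint reads $|\kappa|^2-\lambda^2=N^2\mathrm{Scal}(\bg)$. Its right side tends to $0$ by \eqref{ricci}, so $\sum p_i^2=\frac94$.

We claim that
\begin{equation}\label{logs}
V\log l_i=-\kappa_i+\cO(e^{-\mu\tau}),\qquad V\log N=-\lambda_\infty+\cO(e^{-\mu\tau}).
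\end{equation}
For $l_1$ and $l_2$ this is \eqref{jacobi}. For $N$ and $l_3$ it follows from \eqref{eqchi} and \eqref{Nbounds}, once we bound $V\log\sin\theta=\cot\theta\,V\theta$. The function $V\theta=\cO_{m-2}(e^{-\mu\tau})$ vanishes at the poles, so this term is $\cO(e^{-\mu\tau})$ by \eqref{hadamard}.

Integrating \eqref{logs}, we obtain functions $c_0,\dots,c_3=\cO(\e^\mu)$ of $(T,\Theta)$ such that
\begin{equation}\label{integrated}
\begin{aligned}
\log l_i&=\log l_i(\tau_0)+c_i-\kappa_i(\tau-\tau_0)+\cO(e^{-\mu\tau}),\\
\log N&=\log N_0+c_0-\lambda_\infty(\tau-\tau_0)+\cO(e^{-\mu\tau}).
\end{aligned}
\end{equation}
Since $\Upsilon=1+\cO(e^{-\mu\tau})$, the second line gives
\begin{equation}\label{tN}
\ft=\lambda_\infty^{-1}N\big(1+\cO(e^{-\mu\tau})\big).
\end{equation}
By \eqref{defr} we get $r=\cO(e^{-0.99\tau})$, and then
\begin{equation}\label{logr}
\log(r/\e)=c_*-\tfrac23\lambda_\infty(\tau-\tau_0)+\cO(e^{-\mu\tau}),\qquad c_*=\tfrac23\Big(c_0+\log\frac3{2\lambda_\infty}\Big)=\cO(\eta+\e^\mu).
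\end{equation}
At $\tau_0$ this is the estimate for $r_*$. Eliminating $\tau-\tau_0$ between \eqref{integrated} and \eqref{logr}, we find
\[
\log l_i=p_i\log r+\big[\log l_i(\tau_0)+p_i|\log\e|+c_i-p_ic_*\big]+\cO(e^{-\mu\tau}).
\]
We define $\frac12\log A_i$ to be the bracket, less $\frac12\log2M$ when $i=1$. With the same correction for $i=1$, we have $\log l_i(\tau_0)=f_i-p_i^{\rm S}|\log\e|+\cO(\e^\mu)$. This proves \eqref{coefficients}.

It remains to express the remainders in terms of $r$. By \eqref{logr}, $r\gtrsim e^{-1.01\tau}$. Also by \eqref{logr}, the fields $r\partial_r,\partial_T,\partial_\Theta$ of the coordinates $(r,T,\Theta)$ are combinations of the fields of the coordinates $(\tau,T,\Theta)$ with coefficients $\cO_{m-6}(\tau)$. As $\low=m-6$, a term $\cO(e^{-\mu\tau})$ is therefore $O(r^{3/4})$ in the sense of the theorem. Finally, \eqref{integrated} gives $l_1l_2=\cO(e^{-0.49\tau})$, so $g_{T\Theta}=\cO(e^{-1.39\tau})=O(r^{5/4})$. In view of \eqref{components}, we have proved (ii) and (iii), and (i) apart from maximality.

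\subsection{The singularity.}

In vacuum the Kretschmann scalar equals $8(|\mathsf E|^2-|\mathsf B|^2)$, where by the Gauss and Codazzi equations
\[
\mathsf E=\mathrm{Ric}(\bg)+(\tr K)K-K^2,\qquad\mathsf B=\pm\operatorname{curl}K .
\]
By \eqref{ricci} and Theorem \ref{thm:reduced}, $N^2\mathsf E=\lambda\kappa-\kappa^2+\cO(e^{-2\sigma\tau})$ and $N^2\mathsf B=\cO(e^{-\sigma\tau})$. So the scalar equals
\[
8N^{-4}\Big(\sum_i\kappa_i^2(\lambda_\infty-\kappa_i)^2+\cO(e^{-\mu\tau})\Big).
\]
By \eqref{tN} and \eqref{defr}, this is \eqref{kretschmann}. The sum in \eqref{kretschmann} is close to $\frac32$, so the curvature blows up uniformly as $\tau\to\infty$.

A causal curve in $\mathcal M=[\tau_0,\infty)\times\Sigma$, parametrized by $\tau$, has speed at most $|E|\lesssim e^{-\sigma\tau}$ in the cylinder metric. Hence the slices are Cauchy hypersurfaces. Along a future inextendible causal curve, $\tau\to\infty$, so $r\to0$, and the position in $\Sigma$ converges. The length of the curve is at most $\int\sup_\Sigma N\,d\tau<\infty$. Its causal past meets the slice at time $\tau$ within distance $Ce^{-\sigma\tau}$ of its limit point. This proves (iv).

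Finally, $\mathcal M$ embeds as an open subset of the maximal future development \cite{CBG}. If a point were missing, a time-like curve from $\Sigma$ to that point would have a first point outside $\mathcal M$. The preceding segment would be future inextendible in $\mathcal M$, and the Kretschmann scalar would be bounded on it. This contradicts (iv), and completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{Appendix: From the reduced system back to the EVE.}

We show that the solution $U$ of \S\ref{sec:reduced} comes from a vacuum metric. No propagation equations for the constraints are needed.

We use the local existence theorem for the EVE \cite[Chapter VI]{CB} in the following form. Suppose that vacuum data on $\Sigma$ are bounded in $C^k$, $k\ge20$, and that the metric is uniformly positive definite. Then the data are induced on $\{0\}\times\Sigma$ by a vacuum metric on a slab $(-\delta,\delta)\times\Sigma$ with uniformly space-like slices, which is bounded, together with its inverse, in $C^{k-3}$.

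Let $\tau_1$ be the supremum of the times up to which $g$ is a vacuum metric, $\kappa=-NK$, and \eqref{unknowns} holds. Put $\tau_1=\tau_0$ if there are no such times. Suppose that $\tau_1<\tau_*$. At time $\tau_1$ the pair $(\bg,-\kappa/N)$ satisfies the constraints, and $\Gamma,b$ are given by \eqref{unknowns}. This holds by continuity if $\tau_1>\tau_0$, and by our choice of data otherwise. The pair is bounded in $C^{s-4}$ and $\bg$ is uniformly positive definite, so it has a vacuum development $g'$ on a slab.

On this slab we solve the linear wave equation $\Box_{g'}\tau'=0$, with $\tau'=\tau_1$ and unit normal derivative $1/N$ on the initial slice. On a thinner slab, $\tau'$ has uniformly time-like gradient. We transport the coordinates of $\Sigma$ along this gradient, and the frame $e_i(\tau_1)$ by $\partial_{\tau'}e_i=\kappa'_{ij}e_j$. By Lemma \ref{lem:system}, the resulting $U'$ is a solution of \eqref{system}, bounded in $C^5$, on some interval $[\tau_1,\tau_1+\delta']$, with $U'(\tau_1)=U(\tau_1)$. By uniqueness $U'=U$ there. The two lapses then agree by \eqref{lapse}, so $g'=g$. This contradicts the definition of $\tau_1$. Hence $\tau_1=\tau_*$.

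\end{document}
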